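# Signature invariants for all knotted Klein graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the strong signature invariants of Gille and Robert from 3-Hamiltonian Klein graphs to arbitrary knotted Klein graphs. The extended invariants are concordance invariants and are additive under connected sum along a vertex. They are obtained from the slopes of a real-valued analogue of the Levine–Tristram signature, which also bounds the unknotting number. We compute one of these slopes on a family containing graphs to which the original definition does not apply.

## 1. Introduction

A knotted graph contains several knots and links, and their invariants are the first tools for studying it. These tools miss a great deal: the three knots in Kinoshita's theta-curve are trivial, while the graph is not. One therefore looks for invariants which see the graph as a whole.

Gille and Robert [GR] constructed such invariants for Klein graphs, that is, trivalent graphs whose edges are properly colored by $a,b,c$. They take the $\mathbb Z_2\times\mathbb Z_2$-cover of $\mathbb B^4$ branched along a spanning foam and correct its signature by normal Euler numbers. Euler numbers measured in $\mathbb B^4$ give the *weak* signature $\sigma$, which is determined by the three bicolored links. Euler numbers measured in the intermediate double covers give the *strong* signature $\widetilde\sigma$ and related invariants $\delta$ and $\delta_{jk}$, which detect Kinoshita's graph. Their main theorem [GR, Theorem 3.11] assumes that the graph is 3-Hamiltonian, meaning that each bicolored link is a knot.

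Baker, Moore, O'Donnol and Taylor [BMOT] removed this hypothesis for the weak signature and derived bounds on unknotting numbers from it. They also showed that the strong signature gives no such bound. To our knowledge, the strong invariants have so far been confined to 3-Hamiltonian graphs. The obstacle is that they involve the self-linking numbers of the lifts of the edges to a double branched cover. In general these lifts can have infinite order in homology, and the linking numbers do not exist.

We remove the hypothesis for all the invariants, and prove that they are concordance invariants and are additive (Theorem 3.5). To do so, we unzip the edges of one color and average the two-variable signature of the resulting link over all ways of twisting them. This gives a real-valued function $\rho_\Gamma(x,y)$, whose one-sided slope at the origin replaces the missing linking numbers. For a 3-Hamiltonian graph,
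$$\rho_\Gamma(x,0)=\sigma(\Gamma_{ab})-2\,(\delta_{bc}+\delta_{ca}-\delta_{ab})\,x+O(x^2)\qquad(x\to0^+).$$
The function satisfies inequalities of Murasugi–Tristram type, with the optimal constant for crossing changes of theta-curves (Theorem 3.6). So although the strong signature does not bound the unknotting number, its non-vanishing forces linear growth of the unknotting number under connected sums (Corollary 3.7).

We rely on the signatures of colored links of Cimasoni and Florens [CF], and on results from [Ci], [CNT] and [DFL1] recalled in Section 2.2. Studying a theta-curve through parallel links goes back to [KSWZ] and [Ta]. The behavior of signatures under stacking of tangles was studied in [GG], [CC] and [DFL2]; Lemma 3.9 is a matrix version of this idea. The determinant in the proof of Proposition 3.2 is in the spirit of Litherland's Alexander polynomial of a theta-curve [Li]. A different function of edge weights, defined for balanced bipartite graphs by Floer theory, is Alishahi's $\Upsilon$; see [BD].

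### 1.1. Structure of the paper

Section 2 introduces framings and collects the facts we need about links and matrices. The invariants are defined in Sections 3.1 and 3.2, where the theorems are stated. Sections 3.3 and 3.4 contain the lemmas, and Section 3.5 the proofs of the theorems. Section 4 gives examples. One linking number computation is deferred to Appendix A.

## 2. Framings and colored links

### 2.1. Graphs and framings

We work in the smooth category and use the notation of [GR]. Let $\Gamma\subset\mathbb S^3$ be a Klein graph. We allow circle components and count them as edges. We assume that all three colors occur, which is automatic if there is a vertex. The edges colored $j$ or $k$ form a link $\Gamma_{jk}$.

Every $\Gamma$ has a spanning foam $F\subset\mathbb B^4$ [GR, Appendix A]. We write $W_F$ for the Klein cover of $\mathbb B^4$ along $F$, and $F_{jk}$ for the surface formed by the facets colored $j$ or $k$. The preimage of the $c$-facets in the double cover of $\mathbb B^4$ along $F_{ab}$ is a surface $\widetilde F^c_c$. Its boundary $\widetilde\Gamma^c_c$ is the preimage of the $c$-edges in the double cover of $\mathbb S^3$ along $\Gamma_{ab}$. The other colors are treated symmetrically.

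**Definition 2.1.** A *framing* of $\Gamma$ is a surface $R\subset \mathbb S^3$, possibly non-orientable, obtained by thickening the vertices to disks and the edges to bands. We require that $\partial R=L_{ab}\sqcup L_{bc}\sqcup L_{ca}$, where $L_{jk}$ runs parallel to $\Gamma_{jk}$. Let $f_{jk}(R)$ be the sum, over the components of $\Gamma_{jk}$, of the linking number of the component with its parallel in $L_{jk}$. We set
$$N_c(R)=\tfrac12\big(f_{ca}(R)+f_{bc}(R)-f_{ab}(R)\big).$$

Any thickening becomes a framing after adding half twists to some bands. Two framings differ by full twists of the bands.

An *orientation* of $\Gamma$ will mean an orientation of $\Gamma_{ca}$ and of $\Gamma_{bc}$. It makes
$$L(R)=L_{ca}\cup L_{bc}$$
an oriented link with two colors, $L_1=L_{ca}$ and $L_2=L_{bc}$. Put $\ell(R)=\operatorname{lk}(L_1,L_2)$. Let $E$ be the set of $c$-edges and $m=|E|$. For $\gamma\in E$, put $\varepsilon_\gamma=1$ if the two orientations agree on $\gamma$, and $\varepsilon_\gamma=-1$ otherwise. For $n\in\mathbb Z^E$, the framing $R+n$ is obtained by adding $n_\gamma$ right-handed full twists to the band of each $\gamma$.

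**Remark 2.2.** Twisting an $a$-band or a $b$-band changes neither $L(R)$ nor $N_c(R)$. A right-handed twist of $\gamma\in E$ adds $1$ to $N_c$ and $\varepsilon_\gamma$ to $\ell$. If no circle is colored $c$, then $L(R)$ is obtained from $\Gamma_{ab}$ by band moves along the $c$-bands.

**Definition 2.3.** A *cobordism of genus* $(g_a,g_b,g_c)$ from $\Gamma$ to $\Gamma'$ is a Klein foam in $\mathbb S^3\times[0,1]$ joining them, which is abstractly $\Gamma\times[0,1]$ with $g_j$ tori connect-summed into the facets of color $j$. It carries orientations of $\Gamma$ to orientations of $\Gamma'$. It is a *concordance* if all $g_j$ vanish.

### 2.2. Colored links

A C-complex $S=S_1\cup S_2$ for a 2-colored link $L$ is a pair of Seifert surfaces for $L_1$ and $L_2$ meeting only in clasps. For $\eta\in\{\pm1\}^2$, let $A^\eta$ be the matrix of $\operatorname{lk}(v^\eta,w)$ on $H_1(S)$, where $v^\eta$ is pushed off $S_1$ and $S_2$ in the directions $\eta_1$ and $\eta_2$. For $x,y\in(-\frac12,\frac12)$, put
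$$H_S(x,y)=\sum_\eta e^{-i\pi(\eta_1x+\eta_2y)}A^\eta,\qquad(\omega_1,\omega_2)=(-e^{2\pi ix},-e^{2\pi iy}).$$
This Hermitian matrix is a positive multiple of the matrix of [CF] at $(\omega_1,\omega_2)$.

**Definition 2.4.** The point $(x,y)$ is *generic* if $\omega_1,\omega_2$ are algebraically independent, or if $y=0$ and $\omega_1$ is transcendental.

At a generic point, $x+y$ and $x-y$ are irrational. We use four known results.

**(A)** [CF, Theorem 2.1 and Proposition 2.5]. The signature $\sigma_L(x,y)$ of $H_S(x,y)$ depends only on $L$. The analogous signature $\sigma_L(\omega)$ is defined for any number of colors. Merging two colors with equal variables subtracts their linking number from it. In particular $\sigma_L(0,0)=\sigma(L)+\operatorname{lk}(L_1,L_2)$.

**(B)** [Ci], see also [DMO]. If $S_1$, $S_2$ and $S$ are connected, then
$$\det L=2^{\chi(S_1)+\chi(S_2)-1}\,|\det H_S(0,0)|.$$
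This is Cimasoni's formula for the Conway potential function, evaluated at $(i,i)$.

**(C)** [CNT, Theorem 1.2]. Suppose that no integral Laurent polynomial with $p(1,\dots,1)=\pm1$ vanishes at $\omega$. Let $L$ and $L'$ cobound embedded oriented surfaces in $\mathbb S^3\times[0,1]$, one for each color, all of whose components meet both ends. If the surfaces have total Euler characteristic $\chi$ and meet transversely in $d$ points, then
$$|\sigma_L(\omega)-\sigma_{L'}(\omega)|\le d-\chi.$$
Thus a crossing change alters the signature by at most $2$ within one color and by at most $1$ between two colors. An oriented band move within one color alters it by at most $1$.

At a generic point, the hypothesis holds for $(\omega_1,\omega_2)$ and for $(\omega_1,\omega_2,\omega_1\omega_2)$. Indeed, for $y=0$, the equation $p(\omega_1,-1)=0$ forces $p(1,-1)=0$, so that $p(1,1)$ is even. The other cases are immediate or reduce to this one.

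**(D)** Let $K=K_1\cup K_2\cup K_3$ be a three-component link with vanishing linking numbers. Replace $K_3$ by two $0$-framed parallels, colored $1$ and $2$, and call the resulting 2-colored link $K'$. At generic points,
$$\sigma_{K'}(\omega_1,\omega_2)=\sigma_K(\omega_1,\omega_2,\omega_1\omega_2).$$
For roots of unity with $\omega_1\omega_2\ne1$, this is a special case of the splice formula [DFL1, Theorem 2.2], combined with (A). It extends to generic points because the matrices have maximal rank there, so both sides are locally constant (along the line $y=0$ in the second case of Definition 2.4).

We write $\operatorname{lk}(L)$ for the sum of the pairwise linking numbers of the components of $L$, and $\xi(L)=\sigma(L)+\operatorname{lk}(L)$ for the Murasugi signature. It is independent of orientations, invariant under concordance and additive under connected sum [KT]. By [GL], it equals $\sigma(W)+\frac12e(\Sigma)$, where $W$ is the double cover of $\mathbb B^4$ along any spanning surface $\Sigma$.

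### 2.3. A signature for non-Hermitian matrices

Let $M=h+iP$, with $h$ Hermitian and $P$ positive semi-definite. The eigenvalues of $M$ lie in the closed upper half-plane. Moreover $\ker M=\ker h\cap\ker P$, so $M$ is the orthogonal sum of a zero matrix and an invertible one.

**Definition 2.5.** We set $\operatorname{Sig}M=\sum_\lambda\left(1-\frac2\pi\arg\lambda\right)$. The sum runs over the non-zero eigenvalues with multiplicity, and $\arg\lambda\in[0,\pi]$.

**Lemma 2.6.** *Let $h$ be Hermitian, let $J_1,\dots,J_m$ be positive semi-definite, and let $w_1,\dots,w_m>0$. Then*
$$\operatorname{Sig}\Big(h+i\sum_p w_pJ_p\Big)=\frac1{\pi^m}\int_{(0,\pi)^m}\operatorname{sign}\Big(h-\sum_pw_p\cot(\theta_p)J_p\Big)\,d\theta,$$
*and the integrand is Riemann integrable.*

*Proof.* Discard the common kernel of $h$ and the $J_p$, and let $r$ be the remaining dimension. Then $M(z)=h+\sum z_pJ_p$ is invertible when all $z_p$ lie in the open upper half-plane. Cutting the logarithm along the negative imaginary axis, we have
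$$\operatorname{Sig}M(z)=r-\tfrac2\pi\operatorname{Im}\operatorname{tr}\log M(z).$$
This function is bounded, and harmonic in each variable.

The polynomial $\det M(z)$ is non-zero, so its real zeros form a closed null set. At the other real points, $\operatorname{Sig}M(z)$ extends continuously by the ordinary signature, which is locally constant there. Apply the Poisson formula in each variable. The harmonic measure at $iw$ is the law of $-w\cot\theta$ for $\theta$ uniform in $(0,\pi)$, which gives the result. ∎

## 3. The signature invariants

### 3.1. Regularized linking numbers

Fix an oriented Klein graph $\Gamma$ and a framing $R$. For $\gamma\in E$, put $\varphi_\gamma=|x+\varepsilon_\gamma y|$. The next two propositions are proved in Section 3.3.

**Proposition 3.1.** *At every generic point, the limit*
$$\mu_R(x,y)=\lim_{T\to\infty}\frac1{(2T+1)^m}\sum_{n\in\{-T,\dots,T\}^E}\sigma_{L(R+n)}(x,y)$$
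*exists. It satisfies $\mu_{R+n}=\mu_R+\sum_\gamma n_\gamma(2\varphi_\gamma-1)$.*

Push each $c$-edge across its band towards $L_{ca}$, sliding its ends along the $a$-edges. The preimage of the result is a parallel of $\widetilde\Gamma^c_c$. We call it the *lifted framing*.

**Proposition 3.2.** *There are $\mu_0\in\mathbb Z$ and $\Lambda\in\mathbb Q$ such that, as $x\to0^+$ through generic values,*
$$\mu_R(x,0)=\mu_0+\Lambda x+O(x^2).$$
*Suppose that no circle is colored $c$ and that $\det\Gamma_{ab}\neq0$. Then $\Lambda$ is the sum of the self-linking numbers of the components of $\widetilde\Gamma^c_c$ for the lifted framing, and*
$$\mu_0+N_c(R)=\xi(\Gamma_{ab})-\operatorname{lk}(\Gamma_{ca})-\operatorname{lk}(\Gamma_{bc}).$$

The first assertion holds with no hypothesis on $\Gamma$. This allows the following definition.

**Definition 3.3.** The *regularized linking number* $\lambda_c(R)\in\mathbb Q$ is the average of $\Lambda$ over all orientations of $\Gamma$ and over the two ways of ordering the colors $a$ and $b$. We define $\lambda_a(R)$ and $\lambda_b(R)$ symmetrically.

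### 3.2. The invariants

**Definition 3.4.** The *signature function* of an oriented Klein graph is given at generic points by
$$\rho_\Gamma(x,y)=\mu_R(x,y)-\sum_{\pm}\frac{N_c(R)\pm\ell(R)}2\,\big(2|x\pm y|-1\big).$$
For an unoriented Klein graph and a color $j$, we set $\delta_j(\Gamma)=N_j(R)-\frac12\lambda_j(R)$.

By Remark 2.2 and Proposition 3.1, neither $\rho_\Gamma$ nor $\delta_j$ depends on $R$. For $x\to 0^+$ we have
$$\rho_\Gamma(x,0)=\big(\mu_0+N_c(R)\big)+\big(\Lambda-2N_c(R)\big)x+O(x^2).\tag{1}$$
Hence $-2\delta_c(\Gamma)$ is the average slope of the signature function.

Let $F$ be a spanning foam. Write $e(\widetilde F^j_j;R)$ for the normal Euler number of $\widetilde F^j_j$ relative to the lifted framing, and put
$$e(\widetilde F^j_j)=e(\widetilde F^j_j;R)-\lambda_j(R).$$
We will see that this does not depend on $R$. As in [GR], let $e(F)=e(F_{ab})+e(F_{bc})+e(F_{ca})$ and $\widetilde e(F)=\sum_je(\widetilde F^j_j)$.

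**Theorem 3.5.** *Let $\Gamma$ be any knotted Klein graph in $\mathbb S^3$, and let $F$ be a spanning foam. The rational numbers*
$$\sigma(\Gamma)=\sigma(W_F)+\tfrac12e(F),\qquad\widetilde\sigma(\Gamma)=\sigma(W_F)+\tfrac12\widetilde e(F),\qquad\delta(\Gamma)=\tfrac12\widetilde e(F)-\tfrac12e(F),$$
$$\delta_{jk}(\Gamma)=\tfrac14e(\widetilde F^j_j)+\tfrac14e(\widetilde F^k_k)-\tfrac12e(F_{jk})\qquad(j\ne k)$$
*depend only on $\Gamma$. They satisfy $\delta_{jk}=\frac12(\delta_j+\delta_k)$, $\ \delta=\delta_a+\delta_b+\delta_c$ and $\widetilde\sigma=\sigma+\delta$. Moreover:*

1. *If $\Gamma$ has no circle components and its bicolored links have non-zero determinants, then the $e(\widetilde F^j_j)$ are the usual normal Euler numbers. In particular, for 3-Hamiltonian graphs these are the invariants of [GR].*
2. *They are invariant under concordance.*
3. *They are additive under connected sum along a vertex, and change sign under mirror image.*

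**Theorem 3.6.** *At every generic point, the signature function has the following properties.*

1. *It is additive under connected sum along a vertex, the summands carrying the induced orientations. It changes sign under mirror image, and vanishes on graphs contained in a 2-sphere.*
2. *If there is a cobordism of genus $(g_a,g_b,g_c)$ from $\Gamma$ to $\Gamma'$, then $|\rho_\Gamma-\rho_{\Gamma'}|\le2g_a+2g_b+4g_c$.*
3. *A crossing change alters $\rho_\Gamma$ by at most $8$.*
4. *A crossing change of a theta-curve $\theta$ alters $\rho_\theta$ by at most $2$. Hence the unknotting number satisfies $u(\theta)\ge\frac12|\rho_\theta|$. The constant is optimal.*

**Corollary 3.7.** *Suppose that $\Gamma$ has a vertex and that $\delta_j(\Gamma)\ne0$ for some $j$. There is $C>0$ with the following property. If $\Gamma'$ is concordant to a connected sum along vertices of $n$ copies of $\Gamma$, then at least $Cn$ crossing changes are needed to move $\Gamma'$ into a 2-sphere.*

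**Remark 3.8.** The assertions about $\sigma(\Gamma)$ are already known, and are included for completeness. When $\det\Gamma_{ab}=0$, the components of $\widetilde\Gamma^c_c$ may still happen to be rationally null-homologous. We do not claim that $\lambda_c(R)$ is then the sum of their self-linking numbers. We also do not claim that the constants in parts 2 and 3 of Theorem 3.6 are optimal.

### 3.3. Stacking and twisting

Take two disks $D_1,D_2$ lying side by side in a plane, with a vertical strip between them. Put $\varepsilon=1$ if the two sides of the strip, oriented as $\partial D_1$ and $\partial D_2$, run in the same direction, and $\varepsilon=-1$ otherwise.

A *box* is a ball which crosses the strip and contains a half-disk of each $D_p$, and in which these half-disks have been replaced by a piece of C-complex with the same two arcs on the boundary sphere. For a box $B$, let $V_B=H_1(S\cap B,S\cap\partial B)$. Let $\kappa_B\colon V_B\to\mathbb Z$ count the strands passing from $D_1$ to $D_2$; we regard it as a row vector.

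Stacking boxes $B_1,\dots,B_k$ along the strip gives a C-complex $S$. By the Mayer–Vietoris sequence,
$$H_1(S)=\Big\{(v_p)\in\bigoplus_p V_p\ :\ \sum_p\kappa_p(v_p)=0\Big\}.$$

**Lemma 3.9** (proof in Appendix A). *Put $\psi=\pi(x+\varepsilon y)$. Each box has a matrix $h_B(x,y)$ on $V_B$, depending only on that box, such that $H_S$ is the restriction to $H_1(S)$ of*
$$\bigoplus_ph_p\ \pm\ i\sin\psi\sum_{p<q}\big(\kappa_p^T\kappa_q-\kappa_q^T\kappa_p\big).$$
*The sign depends only on conventions. A box containing one right-handed clasp has $V_B=\mathbb Z$, $\kappa_B=\mathrm{id}$ and $h_B=-\cos\psi$. For a left-handed clasp, $h_B=\cos\psi$.*

Call a ball *standard* for a C-complex if it looks like a box containing just the two flat half-disks. The complement of a standard ball is itself a box.

Choose disjoint balls $B_\gamma$, for $\gamma\in E$, each containing a short piece of the band of $\gamma$. Choose a C-complex for $L(R)$ with $S_1$ and $S_2$ connected, which is standard in these balls with the band lying along the strip. To obtain one, start with Seifert surfaces which are standard in the balls and apply the procedure of [Ci, Lemma 1]. Its modifications take place near arcs, which can be kept away from the balls.

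Inserting $|n_\gamma|$ clasps in $B_\gamma$, right-handed if $n_\gamma>0$ and left-handed otherwise, gives a C-complex $S(n)$ for $L(R+n)$. Put $\widehat S=S(1,\dots,1)$. Let $\kappa_\gamma\colon H_1(\widehat S)\to\mathbb Z$ count passages through the clasp in $B_\gamma$. Put $J_\gamma=\kappa_\gamma^T\kappa_\gamma$ and $J=\sum J_\gamma$, and define
$$h=H_{\widehat S}+\sum_\gamma\cos(\pi\varphi_\gamma)J_\gamma,\qquad M=h+i\sum_\gamma\sin(\pi\varphi_\gamma)J_\gamma.$$
The value of $h$ at $(0,0)$ is a real symmetric matrix, denoted by $h_0$.

**Lemma 3.10.** *Suppose that no $n_\gamma\varphi_\gamma$ is an integer. Then*
$$\sigma_{L(R+n)}=\operatorname{sign}\Big(h-\sum_\gamma\sin(\pi\varphi_\gamma)\cot(\pi n_\gamma\varphi_\gamma)J_\gamma\Big)+\sum_\gamma\tau(n_\gamma,\varphi_\gamma),$$
*where $\tau(n,\varphi)=2\lfloor n\varphi\rfloor+1-n$. At the point $(0,0)$, if all $n_\gamma$ equal the same integer $n>0$, then*
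$$\operatorname{sign}H_{S(n)}=\operatorname{sign}(h_0-J/n)-m(n-1),\qquad|\det H_{S(n)}|=n^m|\det(h_0-J/n)|.$$

*Proof.* Apply Lemma 3.9 to one ball at a time, taking its complement as the first box. The skew terms between that box and the clasps cancel because $\sum\kappa_p=0$. So $H_{S(n)}$ is the restriction of $h\oplus\bigoplus_\gamma Q_\gamma$ to the subspace on which, for each $\gamma$, the coordinates of $Q_\gamma$ add up to $\kappa_\gamma$.

Here $Q=Q_\gamma$ is described as follows. Write $n=n_\gamma$ and $\psi=\pi\varphi_\gamma$. If $n>0$, then $Q$ has size $n$, with $-\cos\psi$ on the diagonal, $i\sin\psi$ above it and $-i\sin\psi$ below it, possibly after reversing the order of the basis. If $n<0$, it is the negative of the matrix for $|n|$. Since $\tau$ and $\cot$ are odd, it suffices to treat $n>0$.

Let $Z$ be the hyperplane on which the coordinates add up to $0$. In the basis of differences of consecutive basis vectors, $Q|_Z$ is tridiagonal, with diagonal entries $-2\cos\psi$ and off-diagonal entries $e^{\pm i\psi}$. Its eigenvalues are $2\cos(\pi p/n)-2\cos\psi$ for $1\le p<n$. Hence
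$$\operatorname{sign}Q|_Z=\tau(n,\varphi_\gamma),\qquad\det Q|_Z=(-1)^{n-1}\frac{\sin n\psi}{\sin\psi}\neq0.$$
The formula for the determinant of a matrix which is constant on, above and below the diagonal gives
$$\det Q=\tfrac12\big((-e^{i\psi})^n+(-e^{-i\psi})^n\big)=(-1)^n\cos n\psi.$$
Splitting off $Z$ therefore leaves the Schur complement $-\sin\psi\cot(n\psi)J_\gamma$. This proves the first formula.

At $(0,0)$ we have $Q=-I$. Then $Q|_Z$ is negative definite with determinant $\pm n$, and the Schur complement is $-J_\gamma/n$. This gives the other two formulas. ∎

*Proof of Proposition 3.1.* Adding a clasp borders $H_S$ by at most one row and column, so it changes the signature by at most $1$. Together with Lemma 3.10, this shows that
$$\sigma_{L(R+n)}-\sum_\gamma n_\gamma(2\varphi_\gamma-1)$$
is bounded on $\mathbb Z^E$.

In the average, the linear part cancels by symmetry, and so the terms with some $n_\gamma=0$ are negligible. In the other terms, the contributions of $\tau$ cancel because $\tau$ is odd in $n$. Each $\varphi_\gamma$ is irrational, so the points $(\pi n_\gamma\varphi_\gamma)_\gamma$ equidistribute in $(\mathbb R/\pi\mathbb Z)^E$. By Lemma 2.6, the limit exists and
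$$\mu_R=\operatorname{Sig}M.\tag{2}$$
Translating the range of summation does not affect the limiting average of the bounded part. This gives the formula for $\mu_{R+n}$. ∎

*Proof of Proposition 3.2.* Let $y=0$, $x>0$ and $t=e^{i\pi x}$. With $A=A^{++}+A^{+-}$ computed on $\widehat S$, we have
$$M=t^{-1}A+t\,(A^T+J).$$
Let $r$ be the rank of $M$ over $\mathbb Q(t)$, and let $D\in\mathbb Z[t^{\pm1}]$ be the sum of its principal $r\times r$ minors. At points of the arc where $M$ has rank $r$, the number $D(t)$ is the product of the non-zero eigenvalues, by Section 2.3. So $D\ne0$. Write $D=(t-1)^\nu D_1$ with $D_1(1)\neq0$.

For small $x>0$, we get $\operatorname{Sig}M=r-\frac2\pi\arg D(t)$ for a continuous choice of the argument. Since $\arg(t-1)=\frac\pi2(1+x)$ and $D_1(1)$ is real, this function extends analytically to $x=0$. Its value $\mu_0$ there is an integer, and its slope is
$$\Lambda=-\nu-2\,\frac{D_1'(1)}{D_1(1)}\in\mathbb Q.\tag{3}$$

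Now assume that no circle is colored $c$ and that $\det\Gamma_{ab}\ne0$. Let $G$ be the $m\times m$ rational linking matrix of $\widetilde\Gamma^c_c$ with the lifted framing. Take all $n_\gamma=n>0$. By Remark 2.2 and the Montesinos trick, the double branched cover of $L(R+n)$ is obtained from that of $\Gamma_{ab}$ by surgery on $\widetilde\Gamma^c_c$, with the lifted framing of $R+n$. A full twist of a band lifts to two full twists, so
$$\det L(R+n)=\det\Gamma_{ab}\cdot|\det(G+2nI)|.$$
By (B) and Lemma 3.10, the left side is a fixed non-zero multiple of $|n^m\det(h_0-J/n)|$. The expression inside these bars is a polynomial in $n$, because $J$ has rank at most $m$. It is therefore a non-zero constant multiple of $\det(G+2nI)$. Comparing the coefficients of $n^m$ and $n^{m-1}$ gives
$$\det h_0\neq0,\qquad\operatorname{tr}(h_0^{-1}J)=-\tfrac12\operatorname{tr}G.$$
The derivative of $h(x,0)$ at $0$ is Hermitian, so it does not contribute to the derivative of $\arg\det M$. That derivative is thus $\pi\operatorname{tr}(h_0^{-1}J)$. Hence $\Lambda=\operatorname{tr}G$ and $\mu_0=\operatorname{sign}h_0$.

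It remains to identify $\mu_0$. The band moves trace out a surface from $\Gamma_{ab}$ to $L(R+n)$. Its double branched cover has intersection form $G+2nI$, which is positive definite for large $n$. The framing $R+n$ gives this surface a nowhere zero normal field, so its normal Euler number is $-2N_c(R+n)=-2(N_c(R)+mn)$. By [GL] and Novikov additivity,
$$\xi(L(R+n))=\xi(\Gamma_{ab})+m-N_c(R)-mn.$$
By (A) and Lemma 3.10, for large $n$ the left side also equals
$$\operatorname{sign}h_0-m(n-1)+\operatorname{lk}(\Gamma_{ca})+\operatorname{lk}(\Gamma_{bc}).$$
Comparing the two expressions finishes the proof. ∎

### 3.4. Normal Euler numbers

Let $F$ be a Klein foam whose boundary contains the framed graph $\Gamma$. The space of triples of distinct rays in $\mathbb R^3$ deformation retracts onto the coplanar triples at equal angles. We may therefore assume that, along each binding, the three facets lie in a plane subbundle of the normal bundle, tangent to $R$ at the vertices.

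This plane is divided into three sectors, labeled $ab$, $bc$ and $ca$. On a facet colored $j$, the direction pointing into the sector $jk$ is a normal vector field along the bindings. The framing continues it along the edges of $\Gamma$, where it points towards $L_{jk}$. The other choice of $k$ gives the opposite field.

**Lemma 3.11.** *For every spanning foam $F$ and every framing $R$,*
$$e(\widetilde F^c_c;R)=e(F_{ca})+e(F_{bc})-e(F_{ab})+2N_c(R).$$

*Proof.* Let $e_j$ be the normal Euler number of the union of the $j$-facets, relative to the field just described. Replacing the field by its opposite does not change $e_j$. The fields pointing into the sector $jk$ glue along the bindings of $F_{jk}$, so
$$e(F_{jk})=e_j+e_k-f_{jk}(R).$$

Smooth $F_{ab}$ inside the plane bundle, so that the $c$-facets meet it at right angles. Along the bindings, the field on the $c$-facets is then tangent to $F_{ab}$, so it lifts continuously to $\widetilde F^c_c$. Away from the bindings, $\widetilde F^c_c$ covers the $c$-facets twice, and the branched covering is an orientation-preserving local diffeomorphism. Hence $e(\widetilde F^c_c;R)=2e_c$, and the formula follows. ∎

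### 3.5. Proofs of the main theorems

*Proof of Theorem 3.6.* **Part 1.** Mirror image changes the signs of link signatures, of $N_c$ and of $\ell$, and replaces $n$ by $-n$. So it changes the sign of $\rho_\Gamma$. A graph contained in a 2-sphere is fixed pointwise by a reflection, so its function vanishes.

Let $\Gamma$ be the sum of $\Gamma^1$ and $\Gamma^2$ along vertices $v_1$ and $v_2$, framed by gluing framings of the summands. Both $N_c$ and $\ell$ are additive. By (2), it remains to show that $\operatorname{Sig}M$ is additive.

Let $\gamma_p$ be the $c$-edge of $\Gamma^p$ at $v_p$. We may take $B_{\gamma_p}$ to be a neighborhood of $v_p$, since a twist inserted there between $L_{ca}$ and $L_{bc}$ is a twist of the band of $\gamma_p$. The complement of this ball, with one clasp in each of the other balls, is a box with data $(V_p,h_p,\kappa_p)$. The two boxes have the same $\varepsilon$, and hence the same $\psi$. Put
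$$M_p^\circ=h_p+\sum_{\gamma\ne\gamma_p}e^{i\pi\varphi_\gamma}J_\gamma,$$
the sum running over the other $c$-edges of $\Gamma^p$. By Lemma 3.9,
$$M(\Gamma^p)=M_p^\circ+i|\sin\psi|\,\kappa_p^T\kappa_p.$$

For $\Gamma$, the complex $\widehat S$ is the stack of the two boxes and one clasp. Its first homology is $V_1\oplus V_2$, the coordinate of the clasp being $-(\kappa_1+\kappa_2)$. Lemma 3.9 now gives
$$M(\Gamma)=M_1^\circ\oplus M_2^\circ+i|\sin\psi|\,(\kappa_1+\kappa_2)^T(\kappa_1+\kappa_2)\pm i\sin\psi\,(\kappa_1^T\kappa_2-\kappa_2^T\kappa_1).$$
One of the two off-diagonal blocks cancels. So $M(\Gamma)$ is block triangular, with diagonal blocks $M(\Gamma^1)$ and $M(\Gamma^2)$. Its eigenvalues are theirs, and $\operatorname{Sig}$ is additive.

**Part 2.** Let $F$ be the cobordism. As in Section 3.4, a framing $R$ of $\Gamma$ determines a normal field on each facet along the bindings and along $\Gamma$. Every facet meets $\Gamma'$, so this field extends over it without zeros. The extension defines a framing $R'$ of $\Gamma'$. Twisting along an arc which crosses each $c$-facet from bottom to top shows that $R+n$ extends to $R'+n$.

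Push $F_{ca}$ and $F_{bc}$ off the foam along these fields. We obtain disjoint oriented cobordisms between the two colors of $L(R+n)$ and of $L(R'+n)$. Their total Euler characteristic is $-(2g_a+2g_b+4g_c)$, and their disjointness gives $\ell(R)=\ell(R')$.

Each component of $F_{jk}$ is orientable, joins one component of $\Gamma_{jk}$ to one of $\Gamma'_{jk}$, and has a nowhere zero normal field. Hence $f_{jk}(R)=f_{jk}(R')$, and $N_c(R)=N_c(R')$. Apply (C) and average over $n$.

**Part 3.** Carry the framing through the crossing change. The link $L(R+n)$ undergoes at most two crossing changes within a color and at most two between colors. By (C), $\mu_R$ changes by at most $6$.

At most two of the $f_{jk}$ change, each by at most $2$. So $N_c$ changes by at most $2$, and the same is true of $\ell$. The correction term in Definition 3.4 equals
$$N_c\,\big(|x+y|+|x-y|-1\big)+\ell\,\big(|x+y|-|x-y|\big).$$
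The absolute values of the two coefficients add up to $1-2\big||x|-|y|\big|\le1$. The correction term therefore changes by at most $2$.

**Part 4.** Reversing $\theta_{bc}$ and replacing $y$ by $-y$ if necessary, we may assume that $\varepsilon_\gamma=1$ on the $c$-edge. The surface $R$ is a pair of pants, in which $L_{ab}$ is homologous to $\pm(L_{ca}-L_{bc})$. So $f_{ab}=f_{ca}+f_{bc}-2\ell$, that is, $N_c=\ell$.

Present $\theta$ by a string link $\beta$ with strands in the order $a,c,b$, its upper ends joined to one vertex and its lower ends to the other. A pure braid next to a vertex does not change $\theta$, so we may assume that the linking numbers of $\beta$ vanish. Let $K$ be the closure of $\beta$, with the $c$-strand as third component, and put
$$s(\beta)=\sigma_K(\omega_1,\omega_2,\omega_1\omega_2).$$

The doubled link $K'$ of (D) becomes $L(R)$ after one band move in each color, for a framing $R$ with $\ell(R)=0$. By (C) and (D), $|s(\beta)-\sigma_{L(R)}|\le2$. For this framing, $\rho_\theta=\mu_R$.

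The matrix $J$ has rank at most one. So Lemma 2.6 gives $|\mu_R-\operatorname{sign}H_{\widehat S}|\le2$, and removing the clasp changes the signature by at most $1$. Altogether
$$|\rho_\theta-s(\beta)|\le5.$$
The string link $\beta^n$ presents the sum of $n$ copies of $\theta$. By Part 1,
$$\rho_\theta=\lim_{n\to\infty}s(\beta^n)/n.$$

Given a crossing change of $\theta$, choose $\beta$ so that the change takes place inside it. If it involves a single strand, it alters $s(\beta^n)$ by at most $2n$, by (C). If it involves two strands, restore their linking number by one more crossing change next to a vertex. This again alters $s(\beta^n)$ by at most $2n$. Dividing by $n$ proves the bound.

Finally, tie a trefoil in the $a$-edge of the trivial theta-curve. The result has unknotting number one. By (1) and Proposition 3.2, $|\rho_\theta(x,0)|\to2$ as $x\to0^+$. So the constant is optimal. ∎

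*Proof of Theorem 3.5.* By [BMOT, Section 2.4], for every Klein graph,
$$\sigma(W_F)+\tfrac12e(F)=\xi(\Gamma_{ab})+\xi(\Gamma_{bc})+\xi(\Gamma_{ca}).$$
This gives all the assertions about $\sigma(\Gamma)$.

Subtracting $\lambda_c(R)$ from both sides of Lemma 3.11 gives
$$e(\widetilde F^c_c)=e(F_{ca})+e(F_{bc})-e(F_{ab})+2\delta_c(\Gamma),$$
and similarly for $a$ and $b$. In particular, $e(\widetilde F^c_c)$ is independent of $R$. Adding two of these identities gives $\delta_{jk}=\frac12(\delta_j+\delta_k)$. Adding all three gives $\delta=\delta_a+\delta_b+\delta_c$. Since $\widetilde\sigma=\sigma+\delta$, all the quantities depend only on $\Gamma$.

Assertion 1 follows from Proposition 3.2. Indeed, the usual normal Euler number is the relative one minus the sum of the self-linking numbers of the boundary components, and knots have non-zero determinant.

For assertions 2 and 3, let $\overline\rho_\Gamma(x)$ be the average of $\rho_\Gamma(x,0)$ over the choices in Definition 3.3. By (1), its slope at $0^+$ is $-2\delta_c(\Gamma)$. By Theorem 3.6, it is invariant under concordance and changes sign under mirror image. It is also additive, because each orientation of a summand is induced by the same number of orientations of the sum. So $\delta_c$ has these three properties, and by symmetry so do $\delta_a$ and $\delta_b$. ∎

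*Proof of Corollary 3.7.* We may assume that $j=c$. The slope of $\overline\rho_\Gamma$ is non-zero, so $\overline\rho_\Gamma(x)\ne0$ for some generic $x$. We have $\overline\rho_{\Gamma'}(x)=n\,\overline\rho_\Gamma(x)$. By parts 1 and 3 of Theorem 3.6, we may take $C=|\overline\rho_\Gamma(x)|/8$. ∎

## 4. Examples

We first compute $\delta_c$ on a family of graphs which are not 3-Hamiltonian. Take $\varepsilon=1$. Let $C_k$ be the box containing a right-handed clasp, in which the strip of $S_1$ leading to the clasp has $k$ right-handed full twists. The twists add $k$ to each of the four linking forms, so
$$h_{C_k}=4k\cos\pi x\cos\pi y-\cos\pi(x+y).$$

Stack $C_p$, $C_q$ and $C_r$. In each of the first two boxes, undo the clasp and merge the two parallel strands there into a $c$-edge. Color the rest of $L_1$ by $a$ and the rest of $L_2$ by $b$. The resulting graph $\Gamma(p,q,r)$ consists of two digons $K_1$ and $K_2$, which form $\Gamma_{ab}$, joined by two $c$-edges. The stack itself is $\widehat S$.

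Here $L(R)$ is a Hopf link and $\ell=1$. Orient the digons along their $a$-edges. They cross only in the first two twisted strips, so $\operatorname{lk}(K_1,K_2)=-p-q$. The surface $R$ is planar, and $[\Gamma_{ca}]-[\Gamma_{bc}]=[K_1]+[K_2]$ in $H_1(R)$. Evaluating the Seifert form on this class gives
$$N_c=\ell+\operatorname{lk}(K_1,K_2)=1-p-q.$$

Put $X=4p$, $Y=4q$, $Z=4r-1$ and $u=\tan\pi x$. On the line $y=0$, Lemma 3.9 gives
$$\frac M{\cos\pi x}=\begin{pmatrix}X+Z+iu&Z\pm iu\\Z\mp iu&Y+Z+iu\end{pmatrix}.$$
The determinant is $d+isu-2u^2$, where $d=XY+XZ+YZ$ and $s=X+Y+2Z$. Note that $s\neq0$, since $s\equiv2\pmod 4$. Hence $\Lambda=-2s/d$ if $d\ne0$, and $\Lambda=-4/s$ if $d=0$.

The slope does not depend on the orientation, because $\Gamma_{ca}$ and $\Gamma_{bc}$ are knots. It does not depend on the order of $a$ and $b$, because $M$ is symmetric in $x$ and $y$. Therefore
$$\delta_c\big(\Gamma(p,q,r)\big)=\begin{cases}1-p-q+s/d&\text{if }d\ne0,\\[2pt]1-p-q+2/s&\text{if }d=0.\end{cases}$$

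For $\Gamma(-1,-3,1)$ we have $d=0$ and $s=-10$, so $\delta_c=24/5$. Here $\det h_0=d=0$, so $\det\Gamma_{ab}=0$ by the proof of Proposition 3.2. On the other hand, $n^2\det(h_0-J/n)=10n+1$, so $\det L(R+n)\ne0$ for $n>0$. Surgery on rationally null-homologous knots cannot lower the first Betti number. Some component of $\widetilde\Gamma^c_c$ therefore has infinite order in homology, and the definition of [GR] does not apply to this graph.

Finally, let $\theta$ be Kinoshita's theta-curve. Gille and Robert found $\delta_{ab}=\delta_{bc}=\delta_{ca}=8$ for it, so $\delta_a=\delta_b=\delta_c=8$. Take any knotted Klein graph with a vertex, and sum it along vertices with $n$ copies of $\theta$. The bicolored links do not change, while $\widetilde\sigma$ increases by $24n$. These graphs are therefore pairwise non-concordant.

By Corollary 3.7, there is also $C>0$ such that every theta-curve concordant to a sum of $n$ copies of $\theta$ has unknotting number at least $Cn$. The weak signature of all these curves is zero.

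## Appendix A. Stacking boxes

*Proof of Lemma 3.9.* Reversing the orientation of the second color changes the signs of $y$ and $\varepsilon$. We may therefore assume that $\varepsilon=1$, with both sides of the strip oriented upwards.

Let $v,w\in H_1(S)$. Inside each box, represent $v_p$ and $w_p$ by linear combinations of curves chosen once and for all for that box. Arrange that, on both sides of the box, the endpoints for $w$ lie slightly above those for $v$. Complete these curves by arcs in $D_1$ and $D_2$. We compute $\operatorname{lk}(v^\eta,w)$ as half the signed number of crossings in the projection to the plane.

The crossings over a box contribute a bilinear form in $(v_p,w_p)$ which depends only on that box.

Outside the boxes, $v^\eta$ lies on the side of $D_1$ given by $\eta_1$, and on the side of $D_2$ given by $\eta_2$. Up to a universal sign, the crossings there contribute $\frac12(\eta_1I_1+\eta_2I_2)$, where $I_1$ and $I_2$ are the intersection numbers of the arcs of $v$ and $w$ in the two oriented disks.

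These numbers are determined by the endpoints. The boxes occur in the same order along $\partial D_1$ and $\partial D_2$. Passing from one disk to the other changes the signs of the endpoints of both $v$ and $w$. So $I_1=I_2$, and up to a universal sign this number is
$$\sum_{p\le q}\kappa_p(v)\kappa_q(w)=\frac12\sum_{p<q}\big(\kappa_p(v)\kappa_q(w)-\kappa_q(v)\kappa_p(w)\big)+\frac12\sum_p\kappa_p(v)\kappa_p(w).$$
The equality uses $\sum_p\kappa_p(v)=0$. Absorbing the last sum into the contributions of the boxes, we obtain
$$A^\eta=\bigoplus_pa_p^\eta\ \pm\ \frac{\eta_1+\eta_2}4\sum_{p<q}\big(\kappa_p^T\kappa_q-\kappa_q^T\kappa_p\big),$$
where $a_p^\eta$ depends only on the box $B_p$. Multiply by $e^{-i\pi(\eta_1x+\eta_2y)}$ and sum over $\eta$. The coefficient of the skew term becomes $\mp i\sin\psi$, which proves the formula.

Two right-handed clasps give the usual C-complex of the positive torus link $T(2,4)$. It has $A^{++}=A^{--}=(-1)$ and $A^{+-}=A^{-+}=(0)$. The skew term vanishes for a stack of two boxes, so $2h_B=-2\cos\psi$. The left-handed case is the mirror image. ∎

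## References

[BD] W. Ballinger and G. D. Dunkerley, *Twisting and foam inequalities for the upsilon invariant*, arXiv:2611.23521.

[BMOT] K. L. Baker, A. H. Moore, D. O'Donnol and S. Taylor, *Signature, slicing foams, and crossing changes of Klein graphs*, arXiv:2405.15044.

[CC] D. Cimasoni and A. Conway, *Coloured tangles and signatures*, Math. Proc. Cambridge Philos. Soc. 164 (2018).

[CF] D. Cimasoni and V. Florens, *Generalized Seifert surfaces and signatures of colored links*, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0505185.

[Ci] D. Cimasoni, *A geometric construction of the Conway potential function*, Comment. Math. Helv. 79 (2004); arXiv:math/0406172.

[CNT] A. Conway, M. Nagel and E. Toffoli, *Multivariable signatures, genus bounds and 0.5-solvable cobordisms*, arXiv:1703.07540.

[DFL1] A. Degtyarev, V. Florens and A. G. Lecuona, *The signature of a splice*, arXiv:1409.5873.

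[DFL2] A. Degtyarev, V. Florens and A. G. Lecuona, *Slopes and signatures of links*, Fund. Math. 258 (2022).

[DMO] C. W. Davis, T. Martin and C. Otto, *Moves relating C-complexes: a correction to Cimasoni's "A geometric construction of the Conway potential function"*, arXiv:2105.10495.

[GG] J.-M. Gambaudo and É. Ghys, *Braids and signatures*, Bull. Soc. Math. France 133 (2005).

[GL] C. McA. Gordon and R. A. Litherland, *On the signature of a link*, Invent. Math. 47 (1978), 53–69.

[GR] C. Gille and L.-H. Robert, *A signature invariant for knotted Klein graphs*, Algebr. Geom. Topol. 18 (2018), 3719–3747.

[KSWZ] L. Kauffman, J. Simon, K. Wolcott and P. Zhao, *Invariants of theta-curves and other graphs in 3-space*, Topology Appl. 49 (1993).

[KT] L. H. Kauffman and L. R. Taylor, *Signature of links*, Trans. Amer. Math. Soc. 216 (1976), 351–365.

[Li] R. Litherland, *The Alexander module of a knotted theta-curve*, Math. Proc. Cambridge Philos. Soc. 106 (1989).

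[Ta] K. Taniyama, *Cobordism of theta curves in $S^3$*, Math. Proc. Cambridge Philos. Soc. 113 (1993).
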